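# Gradient continuity in diffusion models with gradient activation: a proof by two barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo, Sobral and Teixeira proved that $(|Du|-\kappa)_+$ has a universal modulus of continuity when $(|Du|-\kappa)_+^qF(D^2u)=f$ in $\{|Du|>\kappa\}$. We give a short proof that uses only the maximum principle for viscosity solutions and two explicit barriers. It needs no Harnack inequality, no compactness argument and no regularity theory for $F$, and the equation is never differentiated. It also applies to a weaker notion of solution, requires only that $f$ be bounded, and gives an explicit modulus.

## 1. Introduction

### Setting

Fix $\kappa,q\ge0$ and $0<\lambda\le\Lambda$. Let $F:\mathrm{Sym}(n)\to\mathbb R$ be $(\lambda,\Lambda)$-elliptic, that is,
$$F(X)-F(Y)\le \mathcal M^+(X-Y):=\max_{\lambda I\le a\le\Lambda I}\operatorname{tr}\big(a(X-Y)\big)\qquad\text{for all }X,Y.$$
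We consider the equation
$$(|Du|-\kappa)_+^q\,F(D^2u)=f\qquad\text{in }B_1\cap\{|Du|>\kappa\}.\tag{1}$$
A *solution* is a function $u\in C(B_1)$ that satisfies the usual viscosity inequalities for every $C^2$ test function $\varphi$ with $|D\varphi|>\kappa$ at the contact point. These are the *$\kappa$-grad viscosity solutions* of [AST]. They include the *effective viscosity solutions* of [AST], for which the set of such contact points must also be open, with (1) holding there in the ordinary viscosity sense.

### Previous results

The main theorem of Araújo, Sobral and Teixeira is the following.

**Theorem A** ([AST, Theorem 5.1]). *Let $f$ be Lipschitz and let $u$ be a bounded effective viscosity solution of (1). Then $(|Du|-\kappa)_+$ has a modulus of continuity in $B_{1/2}$ that depends only on $n,\lambda,\Lambda,\kappa,q,\|u\|_\infty$ and $\|f\|_{\rm Lip}$.*

Earlier, Imbert and Silvestre [IS2] had proved Hölder continuity of $u$ for a wider class of equations. Results analogous to Theorem A are due to Santambrogio and Vespri [SV] and Colombo and Figalli [CF] in divergence form, and to Chang-Lara and Pimentel [CP] for $\min(-\Delta u-1,|Du|-1)=0$. See [P] for a recent account of this literature.

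The only proof of Theorem A known to me is the original one. After a Lipschitz estimate, it differentiates the equation and runs a De Giorgi type iteration based on the weak Harnack inequality. When that iteration stops, a lemma of [CF] turns information in measure into flatness. Two compactness lemmas and the $C^{1,\alpha}$ theory for $F(D^2h)=0$ then drive a second iteration, which improves flatness. Finally the two regimes are patched together.

### What is new

We replace all of this by three elementary lemmas and the pigeonhole principle. The only result quoted in the proof is the Crandall–Ishii lemma, which [AST] already needs for the Lipschitz estimate.

For a set $E$ and a vector $p\in\mathbb R^n$, write
$$[u]_E=\sup_{x\ne y\in E}\frac{|u(x)-u(y)|}{|x-y|},\qquad u_p(x)=u(x)-p\cdot x,\qquad T(p)=(|p|-\kappa)_+\frac p{|p|},$$
with $T(0)=0$. Set $G(x)=T(Du(x))$ where $u$ is differentiable, and $G(x)=0$ elsewhere. Throughout the paper,
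$$N=\frac{2n\Lambda+2}{\lambda}\ge2,\qquad \beta=\frac1{2N+5}.$$

**Theorem 1.** *Let $f$ be bounded and let $u$ be a bounded solution of (1). There are a constant $M$, depending only on $n,\lambda,\Lambda,\kappa,\|u\|_\infty,\|f\|_\infty$, and a constant $C$, depending also on $q$, such that the following statements hold with $\omega(r)=C|\log r|^{-\beta}$.*

1. *$[u]_{B_{3/4}}\le M$.*
2. *For every $x_0\in B_{1/2}$ and $0<r\le 1/4$, at least one of the following holds:*
$$\text{(a)}\ \ [u]_{B_r(x_0)}\le\kappa+\omega(r);\qquad\quad\text{(b)}\ \ [u_p]_{B_r(x_0)}\le\omega(r)\ \text{ for some }p\in\mathbb R^n.$$
3. *$|G(x)-G(y)|\le2\omega(|x-y|)$ for all $x,y\in B_{1/2}$ with $0<|x-y|<1/4$.*

Since $|G|=(|Du|-\kappa)_+\le M$, part 3 contains Theorem A. It also removes the assumptions that $f$ is Lipschitz and that $u$ is effective, and it makes the modulus explicit. Part 1 is the $q$-independent Lipschitz estimate [AST, Theorem 3.1], which we reprove along the way.

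The truncation $T$ cannot be dropped. For $n=1$ and $\kappa>0$, the function $\kappa|x|+x^2/2$ solves $u''=1$ in $\{|u'|>\kappa\}=\{x\neq0\}$, and $u'$ jumps at $0$ (compare [CP, Example 3]).

### The idea and its sources

Regard $u(x)-u(y)$ as a function of the midpoint $z$ and the half-distance $t$, and maximize over the direction of $x-y$. The result vanishes on $\{t=0\}$ and obeys a uniformly elliptic comparison principle in the $n+1$ variables $(z,t)$. Interior gradient bounds for $u$ thus become boundary estimates, which barriers can prove.

Suppose that $u$ is $L$-Lipschitz with $L>\kappa$. If the slope of $u$ across every diameter of a ball is noticeably less than $L$, Hopf's barrier lowers the Lipschitz constant near the centre. Otherwise $u$ is squeezed between two cones and is flat near the centre. A quadratic barrier then shows that $Du$ is almost constant there.

The ingredients have well-known origins. Doubling variables to prove regularity is the method of Ishii and Lions [IL], and the extra variable $t$ goes back to Brandt [B] for linear equations. Lemma 3 is a variant of the Lipschitz estimates in [IS1] and [AST, Lemma 4.1]; see [GJS, §7] for a similar passage from flatness to gradient bounds. The alternative "the gradient drops or the solution is flat" is classical [W, CF, CP], and the two-cone argument is familiar from the infinity Laplacian [CE]. The new step is to obtain this alternative from Hopf's barrier in the variables $(z,t)$, with no estimate in measure.

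## 2. A comparison principle

For $k,A\ge0$, we write $u\in S(k,A)$ in an open set $U$ if $u\in C(U)$ and "$|F(D^2u)|\le A$ where $|Du|>k$" for some $(\lambda,\Lambda)$-elliptic $F$. Precisely, whenever $\varphi\in C^2$ and $|D\varphi(x)|>k$, we require that

- $F(D^2\varphi(x))\ge-A$ if $u-\varphi$ has a local maximum at $x$;
- $F(D^2\varphi(x))\le A$ if $u-\varphi$ has a local minimum at $x$.

The proof of Theorem 1 uses equation (1) only through its immediate consequence
$$u\in S(\kappa+\tau,\ \tau^{-q}\|f\|_\infty)\qquad\text{for every }\tau>0.\tag{2}$$
The operator $X\mapsto cF(X/c)$ is $(\lambda,\Lambda)$-elliptic for every $c>0$. Hence, for $r,M>0$,
$$u\in S(k,A)\quad\Longrightarrow\quad \frac{u(x_0+r\,\cdot)}{Mr}\in S\Big(\frac kM,\frac{Ar}M\Big).\tag{3}$$

We use the following standard result.

**Crandall–Ishii lemma** ([CIL, Theorem 3.2]). *Let $u$ be continuous, let $\Phi$ be $C^2$ near $(x,y)$, and suppose that $u(x')-u(y')-\Phi(x',y')$ has a local maximum at $(x,y)$. Then for every $\varepsilon>0$ there are $X,Y\in\mathrm{Sym}(n)$ such that*
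$$(D_x\Phi,X)\in\bar J^{2,+}u(x),\qquad(-D_y\Phi,Y)\in\bar J^{2,-}u(y),\qquad\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\Phi+\varepsilon I,$$
*where the derivatives of $\Phi$ are taken at $(x,y)$.*

The elements of $\bar J^{2,+}u(x)$ are limits of pairs $(D\varphi_j(x_j),D^2\varphi_j(x_j))$, where $u-\varphi_j$ has a local maximum at $x_j\to x$. For $\bar J^{2,-}$ one uses minima. Since $F$ is continuous, the inequalities defining $S(k,A)$ pass to these limits whenever the limiting gradient has length greater than $k$.

For $p\in\mathbb R^n$ and $t\ge0$, define the continuous function
$$V_p(z,t)=\max_{|e|=1}\frac{u_p(z+te)-u_p(z-te)}2 .$$
Any two points of $B_r$ have their midpoint in $B_r$ and half-distance less than $r$. Therefore
$$V_p(z,t)\le Kt\ \text{ for all }z\in B_r,\ 0<t<r\quad\Longrightarrow\quad[u_p]_{B_r}\le K.\tag{4}$$
Let $\mathcal P$ be the maximal Pucci operator on $\mathrm{Sym}(n+1)$ with constants $\lambda/2$ and $\Lambda$. Thus $\mathcal P(H)$ is $\Lambda$ times the sum of the positive eigenvalues of $H$, plus $\lambda/2$ times the sum of the negative ones.

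**Lemma 2 (comparison).** *Let $u\in S(k,A)$ in $U$, $p\in\mathbb R^n$ and $\ell\ge0$. Let $Q\subset\mathbb R^n\times(0,\infty)$ be bounded and open, with $z+te\in U$ for all $(z,t)\in\overline Q$ and $|e|=1$. Let $h$ be $C^2$ near $\overline Q$, with*
$$\mathcal P(D^2h)<-A\qquad\text{and}\qquad|D_zh|+|h_t|<\big|\ell-|p|\big|-k\qquad\text{in }Q.$$
*If $V_p\le\ell t+h$ on $\partial Q$, then $V_p\le \ell t+h$ in $Q$.*

*Proof.* Otherwise $V_p-\ell t-h$ attains its maximum over $\overline Q$ at some $(z,t)\in Q$. Let $e$ realize $V_p(z,t)$, and put $x=z+te$ and $y=z-te$. Then $u(x')-u(y')-\Phi(x',y')$ has a local maximum at $(x,y)$, where
$$\Phi(x',y')=p\cdot(x'-y')+\ell|x'-y'|+2h\Big(\frac{x'+y'}2,\frac{|x'-y'|}2\Big).$$
This function is $C^2$ near $(x,y)$ because $t>0$. The vectors
$$D_x\Phi=p+\ell e+h_te+D_zh,\qquad-D_y\Phi=p+\ell e+h_te-D_zh$$
both have length greater than $k$, since $|p+\ell e|\ge|\ell-|p||$. So the matrices given by the Crandall–Ishii lemma satisfy $F(X)\ge-A$ and $F(Y)\le A$. Put $Z=(X-Y)/2$. By ellipticity, there is a matrix $a$ with $\lambda I\le a\le\Lambda I$ and $\operatorname{tr}(aZ)\ge-A$.

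Moving $(x,y)$ in a direction $(\xi,\xi)$ changes only the midpoint. Moving it in the direction $(e,-e)$ changes only the half-distance. The first two terms of $\Phi$ are affine along both motions. Testing the matrix inequality on these directions therefore gives
$$Z\le D_z^2h+\varepsilon I,\qquad Ze\cdot e\le h_{tt}+\varepsilon.$$
The matrix $b=a-\frac\lambda2e\otimes e$ satisfies $\frac\lambda2I\le b\le\Lambda I$. Hence
$$-A\le\operatorname{tr}(bZ)+\tfrac\lambda2Ze\cdot e\le\operatorname{tr}(bD^2_zh)+\tfrac\lambda2h_{tt}+n\Lambda\varepsilon\le\mathcal P(D^2h)+n\Lambda\varepsilon .$$
For small $\varepsilon$ this contradicts $\mathcal P(D^2h)<-A$ at $(z,t)$. ∎

## 3. The two barriers

We will use the next lemma twice: with $p=0$ for the Lipschitz estimate, and with $\ell=0$ for flat solutions.

**Lemma 3 (quadratic barrier).** *Let $u\in S(k,A)$ in $B_{3r}$, $p\in\mathbb R^n$, $\ell\ge0$ and $\eta>0$. Suppose that*
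$$\operatorname*{osc}_{B_{3r}}u_p\le\eta r,\qquad Ar\le\eta,\qquad\big|\ell-|p|\big|\ge k+3N\eta .$$
*Then $[u_p]_{B_r}\le\ell+2N\eta$.*

*Proof.* By (3) we may assume $r=1$. Fix $z_0\in B_1$, and set
$$Q=B_1(z_0)\times(0,1),\qquad h=\eta\big(|z-z_0|^2+Nt(2-t)\big).$$
In $Q$ we have
$$\mathcal P(D^2h)=\eta(2n\Lambda-\lambda N)=-2\eta<-A,\qquad|D_zh|+|h_t|<2\eta+2N\eta\le3N\eta.$$
On $\{t=0\}$ we have $V_p=0\le h$. On the rest of $\partial Q$ we have $V_p\le\eta\le h$. Lemma 2 gives $V_p(z_0,t)\le(\ell+2N\eta)t$ for $0<t<1$. Now apply (4). ∎

**Lemma 4 (Hopf barrier).** *Let $0<\tau\le1/2$, $\rho=\tau^2$ and $\delta=\rho^{N+2}$. Let $u\in S(k,\delta)$ in $B_4$, and suppose that $L=[u]_{B_4}$ satisfies $k+60N\tau\le L\le1$. Then*
$$[u]_{B_\rho}\le L-\delta\qquad\text{or}\qquad[u_p]_{B_\tau}\le40N\tau\ \text{ for some }p\in\mathbb R^n.$$

*Proof.* **Case 1: $V_0(0,1)\le L-5\rho$.** Fix $z_0\in B_\rho$. Let $s$ denote the distance from $(z,t)$ to $(z_0,1)$, and set
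$$Q=\{\rho<s<1\},\qquad h=\delta(1-s^{-N}).$$
Note that $t>0$ in $Q$ and $|z|+t<4$ on $\overline Q$. The Hessian of $h$ has the eigenvalue $\delta Ns^{-N-2}$ with multiplicity $n$, and the simple eigenvalue $-\delta N(N+1)s^{-N-2}$. So in $Q$,
$$\mathcal P(D^2h)=\delta Ns^{-N-2}\Big(n\Lambda-\frac\lambda2(N+1)\Big)<-\delta,$$
$$|D_zh|+|h_t|\le2N\delta\rho^{-N-1}=2N\rho<L-k .$$
On $\{s=1\}$ we have $V_0\le Lt=Lt+h$. On $\{s=\rho\}$ we have $|z|\le2\rho$, $|t-1|\le\rho$ and $h\ge-\rho^2$. Since $L\le1$, on this sphere
$$V_0(z,t)\le V_0(0,1)+3\rho\le L-2\rho\le Lt-\rho\le Lt+h .$$
Lemma 2, with $p=0$ and $\ell=L$, now gives
$$V_0(z_0,t)\le Lt+\delta\big(1-(1-t)^{-N}\big)\le(L-\delta)t\qquad\text{for }0<t<1-\rho .$$
Since $\rho\le1-\rho$, (4) yields $[u]_{B_\rho}\le L-\delta$.

**Case 2: $V_0(0,1)>L-5\rho$.** There is a unit vector $e$ with $u(e)-u(-e)>2L-10\rho$. Put $p=Le$. For $x\in B_4$,
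$$u(e)-L|x-e|\le u(x)\le u(-e)+L|x+e|.$$
Using $|x\pm e|\le\frac12(1+|x\pm e|^2)=1\pm e\cdot x+\frac12|x|^2$ and $L\le1$, we obtain
$$u(e)-L-\tfrac12|x|^2\le u_p(x)\le u(-e)+L+\tfrac12|x|^2 .$$
Hence $\operatorname{osc}_{B_{3\tau}}u_p\le10\rho+9\tau^2\le20\tau^2$. Since $|p|=L\ge k+60N\tau$, Lemma 3 applies with $r=\tau$, $\eta=20\tau$ and $\ell=0$. It gives $[u_p]_{B_\tau}\le40N\tau$. ∎

## 4. Proof of Theorem 1

**Part 1.** By (2), $u\in S(\kappa+1,\|f\|_\infty)$. Apply Lemma 3 around each point of $B_{3/4}$, with
$$r=\tfrac1{16},\qquad p=0,\qquad\eta=1+32\|u\|_\infty+\|f\|_\infty,\qquad\ell=\kappa+1+3N\eta .$$
Since $B_{3/4}$ is convex, these local bounds give $[u]_{B_{3/4}}\le M:=\kappa+1+5N\eta$.

**Part 2.** Fix $x_0\in B_{1/2}$ and $0<\tau\le1/2$. Let $\rho$ and $\delta$ be as in Lemma 4, and for $j\ge0$ set
$$r_j=\frac{\delta\,\tau^q}{16(1+\|f\|_\infty)}\Big(\frac\rho4\Big)^j,\qquad L_j=\frac{[u]_{B_{4r_j}(x_0)}}M .$$
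All the $L_j$ lie in $[0,1]$, so there is an index $j\le1/\delta$ with $L_{j+1}>L_j-\delta$. By (2) and (3), the function $v(x)=u(x_0+r_jx)/(Mr_j)$ belongs to $S(k,\delta)$ in $B_4$, with $k=(\kappa+\tau)/M$. Moreover,
$$[v]_{B_4}=L_j,\qquad[v]_{B_\rho}=L_{j+1}>L_j-\delta.$$
By Lemma 4, either $L_j<k+60N\tau$, or $[v_p]_{B_\tau}\le40N\tau$ for some $p$. In terms of $u$, this implies
$$[u]_{B_{\tau r_j}(x_0)}\le\kappa+61NM\tau\qquad\text{or}\qquad[u_{Mp}]_{B_{\tau r_j}(x_0)}\le61NM\tau.\tag{5}$$
Since $j\le1/\delta=\tau^{-2N-4}$, the radius in (5) satisfies
$$\log\frac1{\tau r_j}\le\log\big(16(1+\|f\|_\infty)\big)+(2N+5+q)\log\frac1\tau+2\tau^{-2N-4}\log\frac2\tau\le C_1\tau^{-1/\beta},$$
where $C_1$ depends only on $N$, $q$ and $\|f\|_\infty$.

Given $0<r\le1/4$, choose $\tau=(C_1/|\log r|)^\beta$ and define $\omega(r)=61NM\tau$. If $\tau\le1/2$, then $r\le\tau r_j$, and (5) gives (a) or (b). If $\tau>1/2$, then $\omega(r)\ge M$, and (a) follows from part 1.

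**Part 3.** Suppose first that (b) holds at a point $x\in B_{1/2}$ for all small $r$, with vectors $p_r$. Then $|p_r-p_s|\le\omega(r)+\omega(s)$. So $p_r$ converges to some $p$ as $r\to0$, and $[u_p]_{B_r(x)}\le2\omega(r)$. Thus $u$ is differentiable at $x$. At a point of non-differentiability, (a) must therefore hold for arbitrarily small radii, and so
$$\lim_{s\to0}\,[u]_{B_s(x)}\le\kappa\qquad\text{if $u$ is not differentiable at }x\in B_{1/2}.\tag{6}$$

Now fix $x_0\in B_{1/2}$ and $0<r\le1/4$, and let $x\in B_r(x_0)\cap B_{1/2}$.

- In case (a), $|G(x)|\le\omega(r)$.
- In case (b), $|G(x)-T(p)|\le\omega(r)$. If $u$ is differentiable at $x$, this holds because $|Du(x)-p|\le\omega(r)$ and $T$ is $1$-Lipschitz (it is the identity minus the projection onto $\overline B_\kappa$). If not, then $G(x)=0$, while (b) and (6) give $|p|\le\kappa+\omega(r)$.

In both cases $|G(x)-G(x_0)|\le2\omega(r)$. Letting $r\downarrow|x-x_0|$ completes the proof. ∎

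## 5. A complement: Hölder estimates above the threshold

Theorem 1, and with it Theorem A, is now proved. In [AST], Theorem A is deduced from a $C^{0,\alpha_\mu}$ estimate for $(|Du|-\kappa-\mu)_+$, which is Proposition 5.1 there. We did not need that estimate, but it follows from Theorem 1, with an exponent independent of $\mu$.

For this complement only, we quote Caffarelli's estimate [CC, Corollary 5.7 and Theorem 8.3]. It states that there are $\alpha\in(0,1)$ and $C_0$, depending only on $n,\lambda,\Lambda$, such that every bounded viscosity solution of $F(D^2v)=g$ in $B_1$, with $g$ bounded and continuous, satisfies
$$\|v\|_{C^{1,\alpha}(B_{1/2})}\le C_0\big(\|v\|_\infty+\|g-F(0)\|_\infty\big).$$

**Corollary 5.** *In Theorem 1, suppose also that $f$ is continuous. Then for every $\mu\in(0,1)$,*
$$\big\|(|Du|-\kappa-\mu)_+\big\|_{C^{0,\alpha}(B_{1/2})}\le C_\mu,$$
*where $C_\mu$ depends only on $\mu,n,\lambda,\Lambda,\kappa,q,\|u\|_\infty$ and $\|f\|_\infty$.*

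*Proof.* Fix $r\le1/4$ with $\omega(r)\le\mu/4$. It suffices to prove the bound on $B_{r/2}(x_0)$ for each $x_0\in B_{1/2}$. If (a) holds, or if (b) holds with $|p|\le\kappa+3\mu/4$, then $[u]_{B_r(x_0)}\le\kappa+\mu$ and the function vanishes there.

Otherwise $|G|\ge\mu/2$ almost everywhere in $B_r(x_0)$. Theorem 1, rescaled to small balls, shows that $G$ is continuous in all of $B_1$. So $u$ is $C^1$ in $B_r(x_0)$, with $Du=G+\kappa G/|G|$ and $|Du|\ge\kappa+\mu/2$. In this ball $u$ is therefore an ordinary viscosity solution of
$$F(D^2u)=g:=f\,(|Du|-\kappa)^{-q},$$
where $g$ is continuous and $|g|\le(2/\mu)^q\|f\|_\infty$.

To bound $F(0)$, put $K=4M/r$. On $\overline B_{r/2}(x_0)$, the function $u-K|x-x_0|^2$ has an interior maximum and $u+K|x-x_0|^2$ has an interior minimum. Hence $|F(0)|\le\|g\|_\infty+2n\Lambda K$. Caffarelli's estimate, rescaled to $B_r(x_0)$, gives the result. ∎

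## References

[AST] D. J. Araújo, A. O. Sobral, E. V. Teixeira, *Regularity in diffusion models with gradient activation*, arXiv:2401.07979.

[B] A. Brandt, *Interior estimates for second-order elliptic differential (or finite-difference) equations via the maximum principle*, Israel J. Math. 7 (1969), 95–121.

[CC] L. A. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloquium Publications 43, 1995.

[CE] M. G. Crandall, L. C. Evans, *A remark on infinity harmonic functions*, Electron. J. Differ. Equ. Conf. 6 (2001), 123–129.

[CF] M. Colombo, A. Figalli, *Regularity results for very degenerate elliptic equations*, J. Math. Pures Appl. 101 (2014), 94–117.

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.

[CP] H. A. Chang-Lara, E. A. Pimentel, *Non-convex Hamilton–Jacobi equations with gradient constraints*, arXiv:2010.13622.

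[GJS] D. Giovagnoli, D. Jesus, L. Silvestre, *Hölder gradient estimates for fractional $p$-caloric functions*, arXiv:2609.20097.

[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.

[IS1] C. Imbert, L. Silvestre, *$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations*, Adv. Math. 233 (2013), 196–206.

[IS2] C. Imbert, L. Silvestre, *Estimates on elliptic equations that hold only where the gradient is large*, J. Eur. Math. Soc. 18 (2016), 1321–1338.

[P] T. Phan, *Estimates on fully nonlinear elliptic equations with unrectifiable exceptional gradient sets*, arXiv:2610.12430.

[SV] F. Santambrogio, V. Vespri, *Continuity in two dimensions for a very degenerate elliptic equation*, Nonlinear Anal. 73 (2010), 3832–3841.

[W] L. Wang, *Compactness methods for certain degenerate elliptic equations*, J. Differential Equations 107 (1994), 341–350.
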